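\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\Log}{\mathbb L\mathrm{og}}
\newcommand{\pol}{\mathbf{pol}}
\newcommand{\sH}{\mathscr H}
\newcommand{\sD}{\mathscr D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
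\newcommand{\cX}{\mathcal X}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bff}{\mathbf f}
\newcommand{\eps}{\varepsilon}
\newcommand{\sa}{\mathrm{sa}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\begin{document}
\title[The polylogarithm on commutative group schemes]{The Hodge realization of the polylogarithm on commutative group schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
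\begin{abstract}
We give an explicit cocycle for the Hodge realization of the Huber--Kings polylogarithm of any smooth commutative group scheme with connected fibers over a smooth complex variety. The cocycle has rational coefficients and is equivariant for any group of automorphisms. It is built by convolution from the classical polylogarithm functions. This extends the description, due to Bannai, Hagihara, Yamada and Yamamoto, of the real non-equivariant class on a product of multiplicative groups.
\end{abstract}
\subjclass[2020]{14C30, 11G55}
\maketitle
\setcounter{tocdepth}{1}

\section{Introduction}

Beilinson and Deligne showed that the functions $\Li_k(t)=\sum_{m\geq1}t^m/m^k$ are the periods of a single cohomology class on $\Gm\setminus\{1\}$ (see \cite{HW98}). Analogous classes were found for elliptic curves by Beilinson and Levin \cite{BL94}, and in higher dimension by Wildeshaus \cite{Wil97}. Huber and Kings \cite{HK18} defined the polylogarithm of every smooth commutative group scheme with connected fibers, using cohomology with compact supports along the fibers. They noted that its realizations remained to be computed.

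Several partial computations are known in dimension greater than one. For abelian schemes, Levin \cite{Lev00} and Blotti\`ere \cite{Blo09} described the underlying topological class. The degree zero part was computed in analytic real Deligne cohomology by Kings and R\"ossler \cite{KR14}, and in Deligne--Beilinson cohomology over a proper base by Scarponi \cite{Sca15}. For $\Gm^g$, Bannai, Hagihara, Yamada and Yamamoto \cite{BHYY20} represented the class in real absolute Hodge cohomology by a triple $(\alpha,\eta,\xi)$ involving the Bloch--Wigner--Ramakrishnan functions. With Bekki and Ohshita \cite{BBHOYY22}, they then constructed a real class equivariant for the totally positive units of a totally real field, and determined its de Rham realization. Our aim is to write down the whole triple for all the group schemes of Huber and Kings over a smooth complex base, with rational coefficients, and equivariantly for all automorphisms.

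Let $\pi\colon G\to S$ be a smooth commutative group scheme with connected fibers of dimension $d$ over a smooth complex variety. The fibers may have additive parts, and they may degenerate. Let $j\colon U\hookrightarrow G$ be the complement of an \'etale closed subscheme $D$ of torsion points, and let $\Log$ be the logarithm sheaf. The polylogarithm classes
\[
 \pol_\varphi\in\Ext^{2d-1}_S\bigl(M,R\pi_!Rj_*j^*\Log(d)\bigr)
\]
are determined by their residues $\varphi$ (Definition \ref{def: pol}). In the two main cases, $M$ is the first homology $\sH$ of the fibers, or $M=\Q$ and $\varphi$ is a function of degree zero on $D$.

Our starting point is that each period $\lambda$ of $G$ defines, locally on $S$, a holomorphic homomorphism $\C^\times\cong\C/\Z\to G$, $z\mapsto\exp(z\lambda)$. In general this map is neither algebraic nor proper. However, it respects the Hodge filtration of the logarithm sheaf, and currents which decay at $0$ and $\infty$ can be pushed forward along it. From a basis of the periods we obtain in this way three currents $\ba$, $\bb$ and $\bff$, made from the functions $\Li_k(t)$, the Bernoulli polynomials and the form $dt/(t-1)$ respectively; see \eqref{eq: telescope}. Different bases are compared by means of the convolution product $*$.

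\begin{theorem}[=Theorem \ref{thm: main} and Corollary \ref{cor: product}]
For every $G/S$ as above and every group $\Gamma$ of automorphisms of $(G/S,D)$, each $\Gamma$-equivariant class $\pol_\varphi$ is represented, with rational coefficients, by the explicit triple $(\alpha,\eta,\xi)$ of \eqref{eq: triple}. For $M=\Q$, its currents in simplicial degree $p$ are
\begin{gather*}
 \eta_p=(-1)^{p(p-1)/2}\,\bb_0*\cdots*\bb_p*\varphi,\qquad
 \xi_p=(-1)^{p(p-1)/2}\,\bff_0*\cdots*\bff_p*\varphi,\\
 \alpha_p=(-1)^{p(p+1)/2}\sum_{\mu=0}^p(-1)^\mu\,
 \bff_0*\cdots*\bff_{\mu-1}*\ba_\mu*\bb_{\mu+1}*\cdots*\bb_p*\varphi .
\end{gather*}
The indices refer to the bases of periods at the vertices of the simplex.
\end{theorem}

For $\Gm^g$, the class of Huber and Kings refines that of \cite{BHYY20} (Remark \ref{rem: BHYY}), and we may take $\Gamma=\GL_g(\Z)$. Functions of several variables then appear.

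\begin{corollary}[see Corollary \ref{cor: torus}]
For the $\GL_g(\Z)$-equivariant polylogarithm of $\Gm^g$, we have $\alpha_p=0$ for $p>2g-2$. The component $\alpha_{2g-2}$ is given by an explicit function, whose coefficients are piecewise finite linear combinations of the series
\[
 \sum_{\ell\in C\cap\Z^g}\frac{t^\ell}{\ell(\lambda_1)^{k_1}\cdots\ell(\lambda_g)^{k_g}}
\]
for rational cones $C$, vectors $\lambda_\nu\in\Z^g$ and integers $k_\nu\geq1$.
\end{corollary}

We should say precisely where the cocycle lives. It belongs to a Deligne complex of currents which is analytic along $S$. We compare these currents with the logarithmic de Rham complex, at each finite level of $\Log$, wherever the type of the fibers is constant (Proposition \ref{prop: comparison}). This includes every connected commutative algebraic group over $\C$. We do not prove such a comparison at the points where the type jumps, and we prove no growth estimate at infinity on $S$. Neither is needed for the theorem: for every $G$, the absolute Hodge cohomology group containing $\pol_\varphi$ embeds canonically in the cohomology of our complex, and for $M=\Q$ the two are equal (Proposition \ref{prop: rigidity}).

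Several ideas are borrowed. Pushing forward from $\C^\times$ generalizes Bloch's average of the dilogarithm over $q^\Z$ \cite{Blo00}. Kings \cite{Kin09} obtained the abelian polylogarithm by push-forward from an algebraic curve. The rule by which a basis selects a vector for each Fourier mode is Sczech's \cite{Scz93}, and $\eta$ alone is a form of his cocycle and of the topological polylogarithm \cite{BKL18}. Cocycles on $\Gm^g$ similar to $\xi$, made from symbols $\{1-t_1,\ldots,1-t_k\}$, occur in the work of Sharifi and Venkatesh \cite{SV24} and of Xu \cite{Xu24,Xu26}. For the use of currents in Deligne cohomology, see \cite{Jan88}.

\tableofcontents

In \S\ref{sec: log}, we recall the polylogarithm classes and describe the logarithm sheaf analytically. In \S\ref{sec: currents}, we introduce a complex of currents and contract it in two ways, one rational and one compatible with the Hodge filtration. In \S\ref{sec: absolute}, we prove the main theorem and work out the case of $\Gm^g$. We end with a real representative which is smooth on $U$.

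\section{The Logarithm Sheaf and the Polylogarithm}\label{sec: log}

Throughout, $S$ is a smooth complex variety of pure dimension $n$, and $\pi\colon G\to S$ is a smooth separated commutative group scheme with connected fibers of dimension $d\geq1$. The closed subscheme $D\subset G$ is \'etale over $S$, contains the zero section, and is killed by a positive integer. We write $\pi_D\colon D\to S$ and $j\colon U=G\setminus D\hookrightarrow G$. A discrete group $\Gamma$ acts algebraically on $S$ and $G$, respecting $\pi$, the group law and $D$.

We say that $G$ has \emph{constant type} if it is an extension of a group scheme $G^\sa$ by a vector group, where $G^\sa$ is an extension of an abelian scheme by a torus. By Chevalley's theorem this holds over a dense open subset of $S$, and in particular when $S$ is a point.

\subsection{Review of the Polylogarithm Classes}

By a \emph{Hodge sheaf} we mean an object of the bounded derived category of mixed Hodge modules whose underlying complex of $\Q$-sheaves is concentrated in degree $0$. Hodge sheaves form the heart of a $t$-structure, the functor to constructible sheaves is exact and faithful, and the stalks are mixed Hodge structures (\cite[\S4.6]{Sai90}, \cite[\S2.4]{HK18}).

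Let $\sH:=R^{2d-1}\pi_!\Q(d)$, with stalks $H_s=H_1(G_s,\Q)$. The sheaf $\Log^1$ is the extension of $\Q$ by $\pi^*\sH$ which is split along the zero section and whose monodromy along the fibers is the identity of $\sH$. The logarithm sheaf $\Log$ is the projective system $\Log^N:=\Sym^N\Log^1$. Sections and cohomology groups of projective systems always mean limits over $N$.

\begin{theorem}[{\cite[\S3.2, \S3.3]{HK18}}]\label{thm: HK}
The pull-back of $\Log$ along a torsion section is canonically $\prod_{k\geq0}\Sym^k\sH$. The trace is an isomorphism of pro-objects $R\pi_!\Log(d)[2d]\cong\Q$.
\end{theorem}

Put $L:=\pi_{D!}(\Log|_D)$ and $\cP:=R\pi_!Rj_*j^*\Log(d)$. We have the localization triangle
\begin{equation}\label{eq: localization}
 L\to R\pi_!\Log(d)[2d]\to\cP[2d]\to L[1].
\end{equation}
Let $I$ be the kernel of the resulting map $L\to\Q$, which is split by the zero section. Theorem \ref{thm: HK} gives $\cP[2d-1]\cong I$. Hence for a Hodge sheaf $M$ on $S$, the groups $\Ext^m_S(M,\cP)$ vanish for $m<2d-1$, and the residue is an isomorphism
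\begin{equation}\label{eq: residue}
 \res\colon\Ext^{2d-1}_S(M,\cP)\xrightarrow{\cong}\Hom_S(M,I).
\end{equation}
From now on, $M$ is $\Gamma$-equivariant. In view of the vanishing in lower degrees, we define the equivariant absolute Hodge cohomology in this degree by
\[
 H^{2d-1}_{\mathscr A,\Gamma}(M,\cP):=\Ext^{2d-1}_S(M,\cP)^\Gamma .
\]

\begin{definition}\label{def: pol}
For a $\Gamma$-equivariant morphism $\varphi\colon M\to I$, the \emph{polylogarithm class} $\pol_\varphi\in H^{2d-1}_{\mathscr A,\Gamma}(M,\cP)$ is the class with residue $\varphi$.
\end{definition}

Huber and Kings consider two cases \cite[\S1]{HK18}. In the first, $D$ is the zero section and $\varphi$ is the inclusion $\sH\to I=\prod_{k\geq1}\Sym^k\sH$; we then write $\pol$. In the second, $M=\Q$ and $\varphi$ is a section of $\pi_{D!}\Q$ of degree zero.

\begin{remark}\label{rem: BHYY}
Let $G=\Gm^g$ over $\C$ with $g>1$, and let $\pol'$ be the class of \cite{BHYY20}. It has residue $1$ and spans the real vector space $H^{2g-1}_{\mathscr A}(U,\Log_\R(g))$. If we forget $\Gamma$ and the supports and extend scalars to $\R$, then $\pol$ becomes the class $h\mapsto h\cdot\pol'$ with coefficients in $\sH^\vee\otimes\Log_\R(g)$. Indeed, both classes have the same residue. The residue is injective here, because $H^{2g-2}(U,\Log_\R(g))$ is $0$ or $\R(0)$ by \cite[\S3.3]{BHYY20}, and $\Ext^1(\R(1),\R(0))=0$. Thus $\pol$ determines $\pol'$.
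\end{remark}

\subsection{Uniformization of the Logarithm Sheaf}

We now work in the analytic topology. Let $V:=\Lie(G/S)$, and let $\Lambda$ be the kernel of the local isomorphism $\exp\colon V\to G$. Then $\Lambda$ is Hausdorff and \'etale over $S$, and $\sH=\Lambda\otimes\Q$ as sheaves. In particular, $\Lambda(B)\to\Lambda_s$ is injective for every connected open set $B$ and every $s\in B$.

\begin{definition}
A \emph{chart} is a contractible open set $B\subset S$ such that $\Lambda(B)\to\Lambda_{s_0}$ is bijective for some $s_0\in B$, called a \emph{center}. A \emph{morphism} of charts $B\to B'$ is an element $\gamma\in\Gamma$ with $\gamma B\supset B'$.
\end{definition}

Every point is a center of arbitrarily small charts. For a chart $B$, we put
\begin{gather*}
 \Lambda_B:=\Lambda(B),\qquad H_B:=\Lambda_B\otimes\Q,\qquad R_B:=\prod_{k\geq0}\Sym^kH_B,\\
 K_B:=H_{B,\R}/\Lambda_B,\qquad T_B:=H_{B,\C}/\Lambda_B,\qquad G_B:=(V|_B)/\Lambda_B .
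\end{gather*}
We define $R_s$ from $H_s$ in the same way, and a superscript $N$ denotes truncation to degrees $\leq N$. Since each $\Lambda_s$ is discrete in $V_s$, the space $H_{B,\R}$ spans a real subbundle of $V|_B$. So $G_B$ is a complex manifold, \'etale over $G$. It equals $G|_B$ if $G$ has constant type.

The pull-back of $\Log$ to $G_B$ contains the projective system of local systems
\[
 \Log_B:=(V|_B\times R_B)/\Lambda_B,\qquad \lambda\cdot(v,\rho)=(v+\lambda,e^\lambda\rho),
\]
and coincides with it over a center. Our sign is that of \cite{BHYY20}; the other convention differs by the automorphism $-1$ of $\sH$. The same formula, with $H_{B,\C}$ in place of $V|_B$, defines the logarithm sheaf of the torus $T_B$.

Let $V_s^u\subset V_s$ be the Lie algebra of the unipotent part of $G_s$. The $\C$-linear map $H_{s,\C}\to V_s$ induces $H_{s,\C}/F^0\cong V_s/V_s^u$. For $v\in V_s$, choose $\wt v\in H_{s,\C}$ with the same image in this quotient. The stalks of $\Log^1$ are the Hodge realizations of $1$-motives $[\Z\to G_s^\sa]$. By \cite[\S10.1]{Del74}, the Hodge filtration of $\Log$ at $v$ is therefore $e^{\wt v}F^\bullet R_{s,\C}$. We give $\Log_B$ the induced filtration
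\begin{equation}\label{eq: Hodge}
 F^p\Log^N_{B,v}:=R^N_{B,\C}\cap e^{\wt v}F^pR^N_{s,\C}.
\end{equation}
We also filter the complexified tangent space $\Theta_v$ of $G_B$, by
\[
 F^{-1}\Theta_v:=\Theta_v,\qquad F^0\Theta_v:=\Theta^{0,1}_v\oplus V^u_s,\qquad F^1\Theta_v:=0,
\]
where $V^u_s\subset\Theta_v^{1,0}$. The summand $V_s^u$ reflects the fact that the additive part does not contribute to homology. Tensor products carry the product filtrations.

\begin{lemma}\label{lem: action}
The formula $z\cdot(v,\rho):=(v+z,e^z\rho)$ defines a holomorphic action of $T_B$ on $G_B$ and a horizontal action on $\Log_{B,\C}$. It preserves the filtrations of $\Theta$ and $\Log_B$.
\end{lemma}

\begin{proof}
An element $z\in H_{B,\C}$ gives a holomorphic section of $V|_B$, and $\Lambda_B$ acts trivially on the quotients. Translation by a holomorphic section preserves $\Theta^{0,1}$ and $V^u_s$. Finally, $\wt v+z$ is a lift of $v+z$ and $e^z$ is a unit of $R_{B,\C}$, so \eqref{eq: Hodge} is preserved.
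\end{proof}

\begin{lemma}\label{lem: L}
Let $s_0$ be a center of $B$, and regard $D_{s_0}$ as a finite subset of $H_B/\Lambda_B\subset T_B$. Then $L(B)$ is the sum of the stalks of the logarithm sheaf of $T_B$ at the points of $D_{s_0}$.
\end{lemma}

\begin{proof}
This sum is the stalk of $L$ at $s_0$. The points of $D_{s_0}$ extend to disjoint torsion sections over $B$. These lie in $D$, since $D$ is open and closed in some $G[m]$. So the stalk $L^N_{s_0}$ extends to a constant subsheaf of $L^N|_B$. The same holds on a small chart centered at any point. Hence the zero locus of a section of $L^N$ is closed as well as open, and $L^N(B)\to L^N_{s_0}$ is bijective.
\end{proof}

\section{The Complex of Rapidly Decreasing Currents}\label{sec: currents}

In this section, we construct a model of $R\pi_!\Log(d)[2d]$ which is functorial in the chart. It uses no compactification, so that it carries an action of $\Gamma$.

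\subsection{Currents and Convolution}

Let $B$ be a chart. Choose a smooth $\R$-linear trivialization $V|_B\cong B\times H_{B,\R}\times\R^m$ extending the inclusion of $H_{B,\R}$. It gives coordinates $(s,x,y)$ on $G_B\cong B\times K_B\times\R^m$. The sections $e^x\rho$, for $\rho$ in a basis of $R_B^N$, form a smooth frame of $\Log^N_B$. A form has \emph{moderate growth} if its coefficients in these coordinates and this frame (or the dual frame) are bounded by a polynomial in $|y|$, locally uniformly in $s$.

A \emph{$k$-current} with values in $\Log^N_B$ is a continuous functional $P$ on the compactly supported smooth $k$-forms with values in the dual of $\Log^N_{B,\C}$. Its boundary is $\partial P(\omega):=P(\nabla\omega)$. A current of order zero is the product of a positive measure and a density with values in $\ext^k\Theta\otimes\Log^N_{B}$. We call it \emph{rapidly decreasing} if every polynomial in $y$ is integrable for its coefficient measures over each compact subset of $B$. A change of trivialization is linear in $(x,y)$, and the exponential is a polynomial at level $N$. So these notions do not depend on the trivialization.

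\begin{definition}
Let $\cN^q_B$ be the limit over $N$ of the spaces of $(2n-q)$-currents $P$ on $G_B$ such that $P$ and $\partial P$ are of order zero and rapidly decreasing. We write $P\in F^p\cN_B$ if, for each $N$, the density of $P$ lies almost everywhere in $F^{p-n}(\ext\Theta\otimes\Log^N_B)$.

Define $\cA_B^q$ in the same way from the $(-q)$-currents on $T_B$, with coordinates $z=x+iy$. We write $A\in F^0\cA_B$ if the density of $A$ lies in $\ext\Theta^{0,1}\otimes\C e^z$.
\end{definition}

Let $\cE^q_B$ be the space of smooth $q$-forms on $B$, regarded as $(2n-q)$-currents. For $\beta\in\cE_B$, let $[\beta]\in\cN_B$ be its push-forward along the zero section, with coefficient $1\in R_B$.

The \emph{convolution} $A*P$ is the push-forward of $A\times P$ along the action $T_B\times G_B\to G_B$, the coefficients being multiplied in $R_{B,\C}$. Convolution on $\cA_B$ is defined likewise. A morphism $\gamma\colon B\to B'$ acts on currents by transport to $G_{\gamma B}$, restriction to $B'$, and push-forward along $G_{\gamma B}|_{B'}\to G_{B'}$.

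\begin{lemma}\label{lem: convolution}
These operations are well defined, and have the following properties.
\begin{enumerate}
\item $\cA_B$ is a graded commutative differential algebra, whose unit $1$ is the Dirac measure at $0$. It depends only on the lattice $\Lambda_B$, and functorially so.
\item $\cN_B$ is a differential graded $\cA_B$-module, and convolution is $\cE^0_B$-linear. A morphism $\gamma$ commutes with $\partial$ and satisfies $\gamma(A*P)=\gamma A*\gamma P$.
\item The spaces $F^p\cN_B$ are preserved by morphisms and by convolution with elements of $F^0\cA_B$.
\end{enumerate}
\end{lemma}

\begin{proof}
All the maps involved come from linear maps of real vector bundles, so pull-back preserves moderate growth. A rapidly decreasing current can be evaluated on any Borel form $\omega$ of moderate growth supported over a compact subset of the base. Hence the push-forwards exist and are rapidly decreasing. If such an $\omega$ is smooth and $\nabla\omega$ has moderate growth, then $\partial P(\omega)=P(\nabla\omega)$ still holds. To see this, multiply $\omega$ by $\psi(y/k)$ for a cut-off function $\psi$, and let $k\to\infty$. So push-forward commutes with $\partial$. Now (1) and (2) follow from the usual rules for products of currents.

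For (3), note that $P\in F^p$ if and only if $P$ kills every Borel form as above which annihilates $F^{p-n}(\ext\Theta\otimes\Log^N_B)$ at each point. Morphisms preserve these pointwise filtrations, which gives the first assertion. Let $A\in F^0\cA_B$. The action map is holomorphic. It therefore sends the density of $A\times P$ at $(z,v)$ to the exterior product of an element of $\ext\Theta^{0,1}$ with the translate by $z$ of the density of $P$ at $v$. By Lemma \ref{lem: action}, this lies in $F^{p-n}$.
\end{proof}

The rational structure is given by polyhedral chains with polynomial coefficients.

\begin{definition}
Let $\cQ^N_B$ be the $\Q$-span of the currents
\[
 \omega\mapsto\int_{[0,1]^k}\langle\vartheta\wedge\iota^*\omega\rangle
\]
on $T_B$. Here $k\geq0$, the map $\iota\colon[0,1]^k\to H_{B,\R}$ is affine and defined over $\Q$, and $\vartheta$ is a polynomial differential form with coefficients in $R^N_B$. We put $\cQ_B:=\varprojlim\cQ^N_B$.
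\end{definition}

By the theorems of Stokes and Fubini, $\cQ_B$ is a differential subalgebra of $\cA_B$. It is functorial in the lattice. We embed it in $\cN_B$ by $A\mapsto A*[1]$.

\subsection{The Polylogarithm Function as a Convolution}

In this subsection the lattice is $\Z$. Its torus is $\C/\Z$, with coordinates $z=x+iy$ and $t=e^{2\pi iz}$. Its coefficient ring is $\Q[[u]]$, where $u$ is the generator of the lattice. Define a $0$-current $\eps$ and $1$-currents $b$ and $f$ by
\begin{gather*}
 \eps(\omega):=\int_0^1\langle e^{xu},\omega\rangle\,dx,\qquad
 b(\omega):=\int_{[0,1]}\Bigl\langle\frac{e^{xu}}{u}-\frac{1}{1-e^{-u}},\,\omega\Bigr\rangle,\\
 f(\omega):=\frac1{2\pi i}\int_{\C^\times}\Bigl(\frac{dt}{t-1}-\mathbf 1_{|t|>1}\frac{dt}{t}\Bigr)\wedge\langle e^{zu},\omega\rangle .
\end{gather*}

\begin{proposition}\label{prop: rank one}
We have $\eps,b\in\cQ$ and $\eps,f\in F^0\cA$, and
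\[
 \eps*\eps=\eps,\qquad \eps*b=\eps*f=0,\qquad \partial b=\partial f=1-\eps .
\]
The $2$-current $a:=f*b$ is given by $a(\omega)=\frac1{2\pi i}\int_{\C^\times}\langle\mathcal L(t)e^{zu},\omega\rangle$, where
\[
 \mathcal L(t)=
 \begin{cases}
 \sum_{k\geq0}(-1)^{k+1}\Li_{k+1}(t)\,(u/2\pi i)^k& |t|<1,\\[2pt]
 -\sum_{k\geq0}\Li_{k+1}(1/t)\,(u/2\pi i)^k& |t|>1.
 \end{cases}
\]
\end{proposition}

\begin{proof}
The coefficient $c(x)$ of $b$ lies in $\Q[x][[u]]$, since the poles at $u=0$ cancel. It satisfies $c'(x)=e^{xu}$ and $e^{-u}c(1)-c(0)=1$. The pair $(1,\rho)$ is identified with $(0,e^{-u}\rho)$, so integration by parts gives $\partial b=1-\eps$.

For a test section $\omega$, put $\psi:=\langle e^{zu},\omega\rangle$. Then $\langle e^{zu},\nabla\omega\rangle\equiv d\psi$ modulo $dt$. The formulas of Cauchy--Pompeiu and Stokes give
\[
 f(\nabla\omega)=\psi|_{t=1}-\frac1{2\pi i}\int_{|t|=1}\psi\,\frac{dt}t .
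\]
This says that $\partial f=1-\eps$.

Expanding the densities in Fourier series in $x$, we find
\begin{equation}\label{eq: Fourier}
\begin{split}
 b&=-e^{xu}\sum_{m\neq0}\frac{t^m}{2\pi im+u}\;\partial_x\,dx\qquad\text{on the circle }y=0,\\
 f&=e^{zu}\sum_{m:\,my>0}\sgn(m)\,t^m\;(i\partial_x-\partial_y)\,dx\,dy .
\end{split}
\end{equation}
The vector $i\partial_x-\partial_y=2i\,\partial/\partial\ol z$ has type $(0,1)$. The density of $f$ is integrable near $t=1$ and decays exponentially in $|y|$, so $f\in F^0\cA$. In the frame $e^{zu}$, our product is the ordinary convolution of measures combined with the exterior product of vectors. As $\eps$ is the Haar measure of the circle and the term $m=0$ is missing in \eqref{eq: Fourier}, we obtain the relations involving $\eps$. Finally,
\[
 f*b=-e^{zu}\sum_{m:\,my>0}\frac{\sgn(m)\,t^m}{2\pi im+u}\;\partial_x\wedge\partial_y\,dx\,dy,
\]
and it remains to expand in powers of $u$.
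\end{proof}

\subsection{Cohomology of the Logarithm Sheaf}

For each chart $B$, we fix an ordered basis $\lambda_1,\ldots,\lambda_r$ of $\Lambda_B$. No compatibility between different charts is required. For $\lambda\in\Lambda_B$, let $\eps_\lambda,a_\lambda,b_\lambda,f_\lambda\in\cA_B$ be the images of $\eps,a,b,f$ under $\Z\to\Lambda_B$, $1\mapsto\lambda$. Let $\eps_{<\nu}:=\eps_{\lambda_1}*\cdots*\eps_{\lambda_{\nu-1}}$ and $\eps_B:=\eps_{<r+1}$, and define
\begin{equation}\label{eq: telescope}
 \ba:=\sum_{\nu=1}^r\eps_{<\nu}*a_{\lambda_\nu},\qquad
 \bb:=\sum_{\nu=1}^r\eps_{<\nu}*b_{\lambda_\nu},\qquad
 \bff:=\sum_{\nu=1}^r\eps_{<\nu}*f_{\lambda_\nu}.
\end{equation}
Then $\bb\in\cQ_B$ and $\bff\in F^0\cA_B$. By Proposition \ref{prop: rank one}, the boundaries telescope and the cross terms of $\bff*\bb$ vanish:
\begin{equation}\label{eq: relations}
 \partial\bb=\partial\bff=1-\eps_B,\qquad \eps_B*\bb=\eps_B*\bff=0,\qquad \bff*\bb=\ba .
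\end{equation}
The idempotent $\eps_B$ is $e^xdx$, where $dx$ is the Haar measure of $K_B$ of mass one. It is independent of the basis, and convolution with it is the average over $K_B$.

Let $\cK_B:=R_B\otimes\ext H_B$. We identify $\rho\otimes h_1\wedge\cdots\wedge h_q$ with the current $(-1)^q\rho e^x\,h_1\wedge\cdots\wedge h_q\,dx$ on $K_B$, viewing the $h_\nu$ as tangent vectors. Integration by parts gives $\partial(1\otimes h)=h\otimes1$, so $\cK_B$ is the Koszul complex. It is contained in $\cQ_B$, and we have
\begin{equation}\label{eq: average}
 \eps_B*\cQ_B=\cK_B .
\end{equation}
Indeed, for $A\in\cQ_B$, the average $\eps_B*A$ is the invariant current on $K_B$ which agrees with $A$ on invariant forms. At each level, the invariant forms have a basis, dual to a basis of $\cK^N_B$, whose coefficients are rational polynomials in $x$. On these forms $A$ takes rational values.

We embed $\cK_B\hot\cE_B:=\varprojlim\cK^N_B\otimes\cE_B$ in $\cN_B$ by $A\otimes\beta\mapsto A*[\beta]$. We filter it pointwise: an element is in $F^p$ if its value at every $s\in B$ is in $F^p$ for the Hodge filtrations of $R_s\otimes\ext H_s$ and of the forms at $s$. Then
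\begin{equation}\label{eq: Koszul filtered}
 F^p(\cK_B\hot\cE_B)\subset F^p\cN_B .
\end{equation}
To see this, note that a point $x\in K_B$ defines a holomorphic section of $G_B$, along which $\rho\mapsto e^x\rho$ is filtered. Moreover, $H_{s,\C}\to\Theta$ is filtered, because the $(1,0)$-part of a vector $h\in F^0H_{s,\C}$ lies in $V^u_s$.

\begin{definition}\label{def: C}
We let
\begin{align*}
 \cC_B&:=\{P\in\cN_B\mid\eps_B*P\in\cK_B\hot\cE_B\},\\
 F^p\cC_B&:=\{P\in F^p\cN_B\mid\eps_B*P\in F^p(\cK_B\hot\cE_B)\}.
\end{align*}
Let $\tr(P)\in\cE_B$ be the coefficient of $1\otimes1$ in $\eps_B*P$. We put $\cC_B^\circ:=\Ker(\tr)$ and $\cQ^\circ_B:=\cQ_B\cap\cC^\circ_B$.
\end{definition}

By \eqref{eq: average}, we have $\cQ_B\subset\cC_B$. All these objects are functorial in $B$. Indeed, for $\gamma\colon B\to B'$ we have $\eps_{B'}*\gamma\eps_B=\eps_{B'}$. Hence $\eps_{B'}*\gamma P$ is the image of $\eps_B*P$ under the natural filtered map $\cK_B\hot\cE_B\to\cK_{B'}\hot\cE_{B'}$.

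Let $\sigma$ be the Euler homotopy of the Koszul complex. It kills $1\otimes1$, and on $\Sym^kH_B\otimes\ext^qH_B$ with $k+q>0$ it is
\[
 \sigma(\rho\otimes w):=\frac1{k+q}\sum_{\nu=1}^r\frac{\partial\rho}{\partial\lambda_\nu}\otimes\lambda_\nu\wedge w .
\]
It is natural in the vector space $H_B$. We have $\sigma^2=0$, and $\partial\sigma+\sigma\partial=1$ for $k+q>0$. We extend $\sigma$ to $\cK_B\hot\cE_B$ as $\sigma\otimes1$. The next proposition is an explicit form of the second assertion of Theorem \ref{thm: HK}.

\begin{proposition}\label{prop: contraction}
Define operators on $\cC_B^\circ$ by
\[
 \kappa_bP:=\bb*P+\sigma(\eps_B*P),\qquad \kappa_fP:=\bff*P+\sigma(\eps_B*P),\qquad \kappa_aP:=\ba*P .
\]
They are $\cE_B^0$-linear and satisfy
\[
 \partial\kappa_b+\kappa_b\partial=\partial\kappa_f+\kappa_f\partial=1,\qquad \kappa_f\kappa_b=\kappa_a .
\]
Moreover, $\kappa_b$ preserves $\cQ_B^\circ$, and $\kappa_f$ preserves $F^\bullet$.
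\end{proposition}

\begin{proof}
The complex $\cC^\circ_B$ is the direct sum of the kernel and the image of $\eps_B$. By \eqref{eq: relations}, the operators $\kappa_b$ and $\kappa_f$ act on the kernel as $\bb$ and $\bff$, and both act on the image as $\sigma$. This gives the identities. The assertion on $\kappa_b$ follows from \eqref{eq: average}. By naturality, $\sigma$ is the restriction of the Euler homotopy of $H_s$, which is filtered. So the assertion on $\kappa_f$ follows from \eqref{eq: Koszul filtered} and Lemma \ref{lem: convolution}(3).
\end{proof}

\subsection{Comparison with the Logarithmic de Rham Complex}

In this subsection, we assume that $G$ has constant type. We show that the analogue $\cC^N_B$ of $\cC_B$ at level $N$ carries the correct Hodge filtration and rational structure. The conditions defining $\cC^N_B$ are local on $B$, so we may view it as a complex of sheaves on $B$.

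Let $d'$ be the relative dimension of $G^\sa$. The logarithm sheaf of $G$ is pulled back from $G^\sa$. By the trace along the vector group, $R\pi_!\Log^N(d)[2d]$ is the corresponding object for $G^\sa$. Over $B$, split the torus of $G^\sa$ as $(\C^\times)^m$ and compactify it to $(\mathbb P^1)^m$. We obtain a smooth proper family $\ol\pi\colon\ol G\to B$, containing $G^\sa|_B$ as the complement of a relative normal crossing divisor $E$. Let $\ol{\mathcal V}$ be the canonical extension of $\Log^N\otimes\mathcal O$ to $\ol G$. The filtered de Rham complex of $R\pi_!\Log^N(d)[2d]$ over $B$ is then
\begin{equation}\label{eq: log de Rham}
 R\ol\pi_*\bigl(\ol{\mathcal V}\otimes\Omega^\bullet_{\ol G}(\log E)(-E)\bigr)(d')[2d'] .
\end{equation}

\begin{proposition}\label{prop: comparison}
Each $F^p\cC_B^N$ is a subcomplex, and integration defines a filtered quasi-isomorphism from $\cC^N_B$ to \eqref{eq: log de Rham}, compatible with change of $N$. It identifies $H^{-q}(\cQ^N_B)$ with the rational homology $H_q(G_s,\Log^N)$.
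\end{proposition}

\begin{proof}
The filtration on test forms dual to ours is a filtration by smooth subbundles. It is generated, over all smooth forms, by the pull-back of the Hodge filtration of the holomorphic de Rham complex of $(\Log^N)^\vee$ on $G^\sa$. By Griffiths transversality it is stable under $\nabla$. The filtration of $\cK_B^N\otimes\cE_B$ is stable under $\partial$ for the same reason. This proves the first assertion.

We represent \eqref{eq: log de Rham} by its Dolbeault resolution by currents. The sections of this resolution are the functionals on compactly supported smooth $(0,\bullet)$-forms on $\ol G$ with values in $\ol{\mathcal V}^\vee\otimes\Omega^\bullet_{\ol G}(\log E)$. We claim that such forms have moderate growth on $G^\sa$, and hence on $G$. Choose the coordinates $y$ on $G^\sa$ by means of the action of $\R_{>0}^m\subset(\C^\times)^m$. The coordinate vector fields are then invariant under $(\C^\times)^m$. Locally over the abelian scheme, let $t_1,\ldots,t_m$ be fiber coordinates. Our vector fields are combinations, with bounded coefficients, of the $t_\mu\partial/\partial t_\mu$, their conjugates, and vector fields on the abelian scheme. Furthermore, the frame $e^x\rho$ and a frame of $\ol{\mathcal V}$ differ by polynomials in the $\log|t_\mu|$, and $\log|t_\mu|=O(1+|y|)$. This proves the claim. As in Lemma \ref{lem: convolution}, integration is therefore a filtered morphism of complexes.

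By \eqref{eq: relations}, convolution with $\bff$ is a filtered contraction of the kernel of $\eps_B$ on $\cC^N_B$. So it suffices to treat the subcomplex $\cK^N_B\otimes\cE_B$. Filter both sides by the kernels of $\Log^N\to\Log^k$, and then by the holomorphic degree of forms coming from $B$. These finite filtrations are strictly compatible with $F^\bullet$. Up to a shift and tensor product with a filtered vector bundle on $B$, each graded piece of our map is
\[
 \ext^\bullet H_B\otimes\cE^{0,\bullet}_B\to R\ol\pi_*\Omega^\bullet_{\ol G/B}(\log E)(-E)(d')[2d'] .
\]
Both complexes are strict: the first by the Dolbeault lemma, and the second by degeneration of the Hodge spectral sequence \cite[(3.2.13)]{Del71} and Serre duality. On cohomology, the map sends $h_1\wedge\cdots\wedge h_q$ to the Pontryagin product of the $h_\nu$, up to a sign depending on $q$. Since $\ext^qH_s\to H_q(G^\sa_s,\Q)$ is an isomorphism of mixed Hodge structures, we have a filtered quasi-isomorphism.

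Finally, $\bb$ retracts $\cQ^N_B$ onto $\cK^N_B$, so $H^{-q}(\cQ^N_B)$ is a $\Q$-structure on $H_q(G_s,\Log^N_\C)$. It contains the rational homology, because $\cQ_B^N$ contains the cellular chains of the deformation retract $K_B$ of $G_s$. Hence the two are equal.
\end{proof}

\section{Absolute Polylogarithm}\label{sec: absolute}

In this section, $G$ is again arbitrary. We first define the Deligne complex and locate the polylogarithm in its cohomology. We then construct the cocycle.

\subsection{The Equivariant Deligne Complex}

By Lemma \ref{lem: L}, the elements of $L(B)$ are $0$-chains supported at torsion points. So $L(B)\subset\cQ_B$ and $I(B)\subset\cQ_B^\circ$. The Gysin map of \eqref{eq: localization} is realized by push-forward of currents,
\[
 \delta\colon L(B)\hot\cE_B\to\cC_B,\qquad A\otimes\beta\mapsto A*[\beta].
\]
It is filtered for the pointwise filtration on the source. Indeed, at a torsion point $x$ the Hodge filtration is $e^xF^\bullet R_{s,\C}$, and the average of the $0$-chain at $x$ with coefficient $e^x\rho$ is $\rho\otimes1\in\cK_B$.

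The map $\delta$ is the direct sum of the identity of $\cE_B$ and a map $I(B)\hot\cE_B\to\cC^\circ_B$. We discard the first summand, and model $\cP[2d]$ by the cone of the second:
\[
 \cR^q_B:=\cC_B^{\circ,q}\oplus\bigl(I(B)\hot\cE^{q+1}_B\bigr),\qquad \partial(P,\beta):=(\partial P-\delta\beta,-\partial\beta).
\]
It has the direct sum filtration, and the rational subcomplex $\cR_{\Q,B}:=\cQ^\circ_B\oplus I(B)[1]$. The residue of $(P,\beta)$ is $\beta$. With this sign, $dt/(t-1)$ has residue $1$.

Let $\cX$ be any of our complexes, viewed as a functor on charts. Define
\[
 C^{p,q}(\cX):=\prod_{B_0\xleftarrow{\gamma_1}B_1\leftarrow\cdots\xleftarrow{\gamma_p}B_p}\Hom_\Q\bigl(M(B_p),\cX^q_{B_0}\bigr),
\]
with the simplicial differential
\begin{multline*}
 (\check dc)(\gamma_1,\ldots,\gamma_p):=\gamma_1c(\gamma_2,\ldots,\gamma_p)
 +\sum_{\nu=1}^{p-1}(-1)^\nu c(\ldots,\gamma_\nu\gamma_{\nu+1},\ldots)\\
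 +(-1)^pc(\gamma_1,\ldots,\gamma_{p-1})\gamma_p .
\end{multline*}
Let $C^\bullet(\cX)$ be the total complex, with differential $\mathbf d:=\check d+(-1)^p\partial$ on $C^{p,q}$. If $S$ is a point, this is the complex of inhomogeneous cochains of $\Gamma$. If $\Gamma$ is trivial, it is a \v Cech complex for the charts.

Suppose that $\cX$ is $\cC^\circ$, $I\hot\cE$ or $\cR$. Given $\gamma\colon B\to B'$, we call a map $c\colon M(B)\to\cX_{B'}$ \emph{filtered} if the following holds for every $k$ and all finite families $\psi_\nu\in\cE^0_{B'}$ and $m_\nu\in M(B)$:
\[
 \sum_\nu\psi_\nu(s)(\gamma m_\nu)_s\in F^kM_{s,\C}\ \text{ for all }s\in B'
 \quad\Longrightarrow\quad\sum_\nu\psi_\nu c(m_\nu)\in F^k\cX_{B'} .
\]
Filtered maps are stable under composition with morphisms of charts on either side. For restriction to a smaller chart, multiply the $\psi_\nu$ by cut-off functions and use that $F^k$ is a local condition. Let $F^0C^\bullet(\cX)$ consist of the cochains $c$ such that all components of $c$ and of $\partial c$ are filtered, with respect to $\gamma=\gamma_1\cdots\gamma_p$. It is a subcomplex.

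\begin{definition}\label{def: Deligne}
We denote by $H^\bullet_{\sD,\Gamma}(M,\cP)$ the cohomology of
\[
 \Cone\bigl(C^\bullet(\cR_\Q)\oplus F^0C^\bullet(\cR)\to C^\bullet(\cR)\bigr)[-2d-1],
\]
where the map is the difference of the inclusions. A cocycle of degree $2d-1$ is thus a triple
\[
 (\alpha,\eta,\xi)\in C^{-2}(\cR)\oplus C^{-1}(\cR_\Q)\oplus F^0C^{-1}(\cR)
\]
with $\mathbf d\alpha=\eta-\xi$ and $\mathbf d\eta=\mathbf d\xi=0$.
\end{definition}

When $S$ is a point, Proposition \ref{prop: comparison} shows that the analogue of this complex at each level $N$ is a Deligne--Beilinson complex. In general we have the following.

\begin{proposition}\label{prop: rigidity}
The residue embeds $H^{2d-1}_{\sD,\Gamma}(M,\cP)$ in the group of $\Gamma$-equivariant morphisms $M\to I$ of the underlying $\Q$-sheaves. There is a unique map
\[
 H^{2d-1}_{\mathscr A,\Gamma}(M,\cP)\to H^{2d-1}_{\sD,\Gamma}(M,\cP)
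\]
compatible with residues. It is injective, and it is bijective for $M=\Q$.
\end{proposition}

\begin{proof}
For fixed $p$, composition with $\kappa_b$ contracts $C^{p,\bullet}(\cQ^\circ)$ and $C^{p,\bullet}(\cC^\circ)$. Composition with $\kappa_f$ contracts $F^0C^{p,\bullet}(\cC^\circ)$: if $c$ and $\partial c$ are filtered, then so are $\kappa_fc$ and $\partial\kappa_fc=c-\kappa_f\partial c$. Since $q$ is bounded, the three total complexes are acyclic. They are the kernels of the residue on the three terms of Definition \ref{def: Deligne}. The residue is surjective on each term, as $\beta$ lifts to $(0,\beta)$. Therefore
\[
 H^{2d-1}_{\sD,\Gamma}(M,\cP)\cong H^0\Bigl(\Cone\bigl(C^\bullet(I)\oplus F^0C^\bullet(I\hot\cE)\to C^\bullet(I\hot\cE)\bigr)[-1]\Bigr).
\]
The three complexes on the right start in degree $0$. So this group consists of the filtered $0$-cocycles of $C^\bullet(I)$. As the charts form a basis of the topology, a $0$-cocycle is the same as an equivariant morphism of sheaves $M\to I$. Morphisms of Hodge sheaves are filtered, so \eqref{eq: residue} gives the required injection.

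Let $M=\Q$. A filtered morphism is a rational section of $I$ which lies in $F^0$ at every point. Its components in $\pi_{D!}\Q\otimes\Sym^k\sH$ vanish for $k>0$, since the weights there are negative. It is thus a section of $\pi_{D!}\Q$ of degree zero, and such a section is a morphism of Hodge sheaves.
\end{proof}

We identify $\pol_\varphi$ with its image in $H^{2d-1}_{\sD,\Gamma}(M,\cP)$.

\subsection{Explicit Construction of the Polylogarithm}

Let $\varphi\colon M\to I$ be an equivariant morphism of Hodge sheaves. We view it as a family of maps $M(B)\to I(B)\subset\cQ_B^\circ$. Then $\partial\varphi=0$ and $\gamma\varphi=\varphi\gamma$. For a chain $(\gamma_1,\ldots,\gamma_p)$ of morphisms of charts, define maps $M(B_p)\to\cC^\circ_{B_0}$ by
\begin{align*}
 X^b_p&:=\kappa_b\gamma_1\kappa_b\cdots\gamma_p\kappa_b\,\varphi,\qquad\qquad
 X^f_p:=\kappa_f\gamma_1\kappa_f\cdots\gamma_p\kappa_f\,\varphi,\\
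 Y_p&:=\sum_{\mu=0}^p(-1)^\mu(\kappa_f\gamma_1)\cdots(\kappa_f\gamma_\mu)\,\kappa_a\,(\gamma_{\mu+1}\kappa_b)\cdots(\gamma_p\kappa_b)\,\varphi .
\end{align*}
Each word has one operator at each vertex $B_0,\ldots,B_p$. The cochains $X^b_p$ and $X^f_p$ have bidegree $(p,-p-1)$, and $Y_p$ has bidegree $(p,-p-2)$. We put
\begin{equation}\label{eq: triple}
\begin{gathered}
 \eta_p:=(-1)^{p(p-1)/2}X^b_p,\qquad\xi_p:=(-1)^{p(p-1)/2}X^f_p,\\
 \alpha_p:=(-1)^{p(p+1)/2}Y_p,\\
 \alpha:=\Bigl(\sum_p\alpha_p,\,0\Bigr),\qquad\eta:=\Bigl(\sum_p\eta_p,\,\varphi\Bigr),\qquad\xi:=\Bigl(\sum_p\xi_p,\,\varphi\Bigr).
\end{gathered}
\end{equation}

\begin{lemma}\label{lem: prism}
For $\star\in\{b,f\}$, we have $\partial X^\star_0=\varphi$, and $\partial X^\star_p=\check dX^\star_{p-1}$ for $p\geq1$. Moreover, with $Y_{-1}:=0$, we have
\[
 \partial Y_p=X^b_p-X^f_p-\check dY_{p-1}.
\]
\end{lemma}

\begin{proof}
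Move $\partial$ to the right through a word, using Proposition \ref{prop: contraction} and $\partial\varphi=0$. The result is the alternating sum of the words obtained by deleting one operator $\kappa_b$ or $\kappa_f$. Deleting the operator at $B_\nu$ from $X^\star_p$ gives the $\nu$-th term of $\check dX^\star_{p-1}$. For $\nu=p$ this uses $\gamma_p\varphi=\varphi\gamma_p$. This proves the first assertion.

In the $\mu$-th word of $Y_p$, write $\kappa_a=\kappa_f\kappa_b$. Let $W_\mu$ be the word with $\kappa_f$ at the vertices $B_\nu$ for $\nu<\mu$ and with $\kappa_b$ at the others. The two deletions at $B_\mu$ contribute $W_\mu-W_{\mu+1}$ to $\partial Y_p$. These terms add up to $W_0-W_{p+1}=X^b_p-X^f_p$.

The deletion at $B_\nu$ for $\nu<\mu$ gives the $(\mu-1)$-th word of the $\nu$-th face, with sign $(-1)^{\mu+\nu}$. For $\nu>\mu$, it gives the $\mu$-th word of the $\nu$-th face, with sign $(-1)^{\mu+\nu+1}$. These terms add up to $-\check dY_{p-1}$.
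\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm: main}
Let $G$ be any smooth commutative group scheme with connected fibers over a smooth complex variety, and let $D$ and $\Gamma$ be as in \S\ref{sec: log}. For every equivariant morphism of Hodge sheaves $\varphi\colon M\to I$, the triple $(\alpha,\eta,\xi)$ of \eqref{eq: triple} is a cocycle, and its class is $\pol_\varphi$.
\end{theorem}

\begin{proof}
In simplicial degree $0$, we have $\partial(X_0^\star,\varphi)=(\partial X^\star_0-\varphi,0)=0$. For $p\geq1$, the signs in \eqref{eq: triple} and Lemma \ref{lem: prism} give $\check d\eta_{p-1}+(-1)^p\partial\eta_p=0$, and likewise for $\xi$. Hence $\mathbf d\eta=\mathbf d\xi=0$. In the same way,
\[
 \check d\alpha_{p-1}+(-1)^p\partial\alpha_p=(-1)^{p(p-1)/2}\bigl(\check dY_{p-1}+\partial Y_p\bigr)=\eta_p-\xi_p ,
\]
so that $\mathbf d\alpha=\eta-\xi$.

Since $\kappa_b$ preserves $\cQ^\circ$, we have $\eta\in C^{-1}(\cR_\Q)$. The map $\varphi$ is filtered, and this property is preserved by $\kappa_f$ and by morphisms of charts. So every component of $\xi$ is filtered. The same holds for $\partial\xi$, whose components are those of $\pm\check d\xi$. Hence $\xi\in F^0C^{-1}(\cR)$. The residue of the triple is $\varphi$, and the theorem follows from Proposition \ref{prop: rigidity}.
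\end{proof}

In the two most important situations, the words reduce to convolution products. Given a chain $(\gamma_1,\ldots,\gamma_p)$, let $\ba_\nu,\bb_\nu,\bff_\nu\in\cA_{B_0}$ be the images under $\gamma_1\cdots\gamma_\nu$ of the currents \eqref{eq: telescope} of $B_\nu$. Put $\varphi_p:=\gamma_1\cdots\gamma_p\varphi$.

\begin{corollary}\label{cor: product}
Suppose that $M=\Q$, or that $G$ has constant type. Then
\begin{gather*}
 X_p^b=\bb_0*\cdots*\bb_p*\varphi_p,\qquad X^f_p=\bff_0*\cdots*\bff_p*\varphi_p,\\
 Y_p=\sum_{\mu=0}^p(-1)^\mu\,\bff_0*\cdots*\bff_{\mu-1}*\ba_\mu*\bb_{\mu+1}*\cdots*\bb_p*\varphi_p ,
\end{gather*}
except that $X_0^b$ and $X_0^f$ have the additional term $\sigma(\eps_{B_0}*\varphi)$. This term vanishes if $M=\Q$.
\end{corollary}

\begin{proof}
The kernels of the $\eps_B$ are preserved by morphisms of charts, and on them our operators are convolutions. If $M=\Q$, then $\eps_B*\varphi=\deg(\varphi)\,\eps_B=0$, which gives the result. If $G$ has constant type, then morphisms of charts induce isomorphisms of lattices, so they commute with $\eps_B$ and $\sigma$. As $\sigma^2=0$, the summand $\eps_B*\varphi$ of $\varphi$ contributes only the stated term.
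\end{proof}

\begin{remark}
All the currents in \eqref{eq: triple} are images under $T_{B_0}\times B_0\to G_{B_0}$ of currents on $T_{B_0}$. The latter depend only on $\varphi$, the lattices and their bases, and not on the position of the periods in $V$. In this sense, the Hodge polylogarithm of every commutative group scheme is induced from that of products of multiplicative groups.
\end{remark}

\begin{example}
Let $B$ be a disc with coordinate $q$, over which $G$ has fibers $\C^\times/q^\Z$ for $q\neq0$ and $\C^\times$ for $q=0$. Then $\Lambda_B$ has rank one and $G_B=\C^\times\times B$. On this chart, $\alpha_0=a*\varphi$ is given by the classical polylogarithms. Its image in a chart $B'\subset B\setminus\{0\}$ is the sum of its translates by $q^\Z$, as in Bloch's elliptic dilogarithm.
\end{example}

\subsection{The Case of the Product of Multiplicative Groups}

Let $S$ be a point, $G=\Gm^g=\C^g/\Z^g$ and $\Gamma=\GL_g(\Z)$. We use the standard basis of $\Z^g$, and consider the class $\pol$. For a nonzero linear form $\ell\colon\Z^g\to\Z$, put $t^\ell:=e^{2\pi i\ell(z)}$, where $z=x+iy$.

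Given $\gamma_1,\ldots,\gamma_p\in\Gamma$ and $0\leq\nu\leq p$, take the first column of $\gamma_1\cdots\gamma_\nu$ on which $\ell$ does not vanish. Let $\lambda_\nu=\lambda_\nu(\ell)$ be this column, with its sign chosen so that $\ell(\lambda_\nu)>0$. Let $\chi_\ell(y)$ be $\sgn\det(\lambda_0,\ldots,\lambda_{g-1})$ if $y\in\sum_{\nu<g}\R_{>0}\lambda_\nu$, and $0$ otherwise.

\begin{corollary}\label{cor: torus}
We have $\eta_p=\xi_p=0$ for $p\geq g$, and $\alpha_p=0$ for $p>2g-2$. The map $\alpha_{2g-2}(\gamma_1,\ldots,\gamma_{2g-2})$ sends $h\in\sH$ to integration against the section
\[
 (-1)^{\frac{g(g+1)}2}(\gamma_1\cdots\gamma_{2g-2}h)\,e^z\sum_{\ell\neq0}
 \frac{\chi_\ell(y)\det(\lambda_{g-1},\ldots,\lambda_{2g-2})}{\prod_{\nu=g-1}^{2g-2}\bigl(2\pi i\,\ell(\lambda_\nu)+\lambda_\nu\bigr)}\;t^\ell .
\]
Here the fractions are expanded in $\prod_k\Sym^k\sH_\C$. In each degree, the series converges absolutely for $y$ outside a finite union of hyperplanes.
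\end{corollary}

\begin{proof}
The density of $\bff_\nu$ has type $(0,1)$, and that of $\bb_\nu$ is tangent to the compact torus. So a product of more than $g$ currents of either kind is zero. By Corollary \ref{cor: product}, this gives the vanishing. It also shows that only $\mu=g-1$ contributes to $\alpha_{2g-2}$. The two signs cancel, and
\[
 \alpha_{2g-2}=\bff_0*\cdots*\bff_{g-1}*\bb_{g-1}*\cdots*\bb_{2g-2}*\varphi_{2g-2}.
\]
A product of $g$ currents $f_\lambda$ is zero if the vectors $\lambda$ are dependent, and is absolutely continuous otherwise. So $\alpha_{2g-2}(h)$ is given by an integrable function.

We compute its Fourier component of frequency $\ell$ in $x$, in the frame $t^\ell e^z$. The current $\eps_\lambda$ acts as $1$ if $\ell(\lambda)=0$, and as $0$ otherwise. The currents $b_\lambda$ and $f_\lambda$ act as $0$ if $\ell(\lambda)=0$. Hence the component $\ell=0$ vanishes, and for $\ell\neq0$ only the term of \eqref{eq: telescope} belonging to $\pm\lambda_\nu$ survives. By \eqref{eq: Fourier}, the current $\bb_\nu$ acts as
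\[
 -\frac{\lambda_\nu\cdot\partial_x}{2\pi i\,\ell(\lambda_\nu)+\lambda_\nu}.
\]
The current $\bff_\nu$ acts as $\lambda_\nu\cdot(i\partial_x-\partial_y)$ times convolution in $y$ with the image of the Lebesgue measure on $\R_{>0}$ under $c\mapsto c\lambda_\nu$. The convolution of these $g$ measures, multiplied by $\det(\lambda_0,\ldots,\lambda_{g-1})$, is $\chi_\ell(y)\,dy$. The formula follows, since $\partial_{y_1}\wedge\cdots\wedge\partial_{y_g}\wedge\partial_{x_1}\wedge\cdots\wedge\partial_{x_g}$ is $(-1)^{g(g+1)/2}$ times the complex orientation.

Only finitely many tuples $(\lambda_\nu)$ occur. If $\chi_\ell(y)\neq0$, then $\lambda_0,\ldots,\lambda_{g-1}$ is a basis of $\R^g$, and $y=\sum c_\nu\lambda_\nu$ with all $c_\nu>0$. So $\ell(y)=\sum c_\nu\ell(\lambda_\nu)\geq c\,|\ell|$ for a constant $c>0$ independent of $\ell$. As $|t^\ell|=e^{-2\pi\ell(y)}$, the series converges absolutely.
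\end{proof}

The forms $\ell$ giving a fixed tuple $(\lambda_\nu)$ are the lattice points of finitely many relatively open rational cones. Expanding the denominators therefore gives the series of the introduction. For $g=1$ we recover the function $\mathcal L(t)$ of Proposition \ref{prop: rank one}.

\subsection{Smooth Representatives with Real Coefficients}

The cocycle of \cite{BHYY20} consists of forms which are smooth on $U$. We finally show how to achieve this once the rational structure is given up. In Definition \ref{def: Deligne}, replace $\cR_\Q$ by the subcomplex of real elements of $\cR$. As $\kappa_b$ is real, the residue remains injective in degree $2d-1$.

Identify $H_{B,\C}$ with $\C^r$ by the chosen basis. The Bochner--Martinelli current
\[
 \theta:=-\frac{(r-1)!}{\pi^r}\sum_{\nu=1}^r\frac{\ol z_\nu}{|z|^{2r}}\,\frac{\partial}{\partial\ol z_\nu}\,dx\,dy
\]
has the Dirac measure as its boundary. Let $\psi$ be a Schwartz function on $\C^r$ whose Fourier transform $\widehat\psi$ equals $1$ near $0$ and has support in the open unit ball, with the normalization for which $\Z$ is self-dual. Let $\bff'\in F^0\cA_B$ be the push-forward of $e^z(\theta-\psi*\theta)$ to $T_B$. Put
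\[
 \bb':=\operatorname{Re}(\bff'),\qquad \ba':=\bff'*\bb'=\tfrac12\,\bff'*\ol{\bff'} .
\]

\begin{proposition}
Let $G$ be an extension of an abelian scheme by a torus, and let $M=\Q$. The formulas of Corollary \ref{cor: product}, with $\ba',\bb',\bff'$ in place of $\ba,\bb,\bff$, define a cocycle for the real class $\pol_\varphi$. All its currents are smooth on $U$.
\end{proposition}

\begin{proof}
The Fourier transform of $\theta-\psi*\theta$ is $(1-\widehat\psi)\widehat\theta$. This is smooth, and homogeneous outside a ball. So $\theta-\psi*\theta$ agrees with a Schwartz form outside each neighborhood of $0$. It is also integrable near $0$, and hence $\bff'$ is well defined.

Since $\theta$ has type $(0,1)$ and $e^z$ is holomorphic, $1-\partial\bff'$ is the push-forward of $e^z\psi\,dx\,dy$. By the Poisson summation formula, this is invariant under $K_B$. So $\bff'$ and $\bb'$ both contract the kernel of $\eps_B$, which contains $\varphi$. The proofs of Lemma \ref{lem: prism} and Theorem \ref{thm: main} now apply without change.

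The property of agreeing with a Schwartz form outside each neighborhood of $0$ is preserved by convolution and by multiplication by polynomials. It is also preserved by push-forward along the maps $H_{B,\C}\to V_s$, with smooth dependence on $s$, because these maps are surjective. Our currents are obtained from such push-forwards by summing translates over $\exp^{-1}(D)$, with coefficients of polynomial growth at each level $N$. On $U$, these sums converge locally uniformly together with all their derivatives.
\end{proof}

In simplicial degree $0$ we then have $\eta_0=\operatorname{Re}(\xi_0)$, as in \cite{BHYY20}.

\end{document}
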